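\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\itshape}}
\makeatother

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}

\title[The tangent law and sharp persistence: a short proof]
{The tangent law at the maximum and sharp persistence of rough fractional Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

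\begin{document}

\begin{abstract}
For fractional Brownian motion with Hurst index $0<H<1/2$, M\"onch proved two theorems. The path magnified about its maximum converges to a self-similar hard-wall law, which is reproduced by a second magnification. The probability $p(T)$ of staying below one until time $T$ is asymptotic to $\mathsf C_HT^{-(1-H)}$, with $\mathsf C_H$ expressed through a tilted limit law. We give short, self-contained proofs of both theorems in full, based on one lattice inequality for the path measure. We also show that $T^{1-H}p(T)$ is nondecreasing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{The path near its maximum.}
Let $B=(B_t)_{t\in\RR}$ be fractional Brownian motion with Hurst index $0<H<1/2$, the continuous centred Gaussian process with covariance
\[
 K(s,t)=\tfrac12\bigl(|s|^{2H}+|t|^{2H}-|s-t|^{2H}\bigr).
\]
Magnifying $B$ about a fixed time does not change its law, so its tangent process in the sense of Falconer \cite{Fal} is again $B$. About the maximiser on $[0,1]$, however, the magnified path must stay below zero on a growing interval. For Brownian motion the outcome can be read from Denisov's path decomposition \cite{Den}. In the rough case M\"onch \cite{Moe} proved that a limit exists, identified it with the limit of $B$ conditioned to be nonpositive on long fine grids, and showed that it reappears when one magnifies the limit process about its maximum on a window away from zero.

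\paragraph{Persistence.}
Write
\[
 M_T:=\max_{0\le t\le T}B_t,\qquad M:=M_1,\qquad p(T):=\PP(M_T\le1).
\]
Molchan \cite{Mol} showed that $p(T)=T^{-(1-H)+o(1)}$. The error was reduced to powers of $\log T$ by Aurzada \cite{Aur}, and further by Aurzada, Guillotin-Plantard and P\`ene \cite{AGP}. The second theorem of \cite{Moe} states that $T^{1-H}p(T)$ has a positive finite limit, and expresses this limit through the path law tilted by its maximum. A related penalisation was studied in \cite{ABK}.

Hashorva and Novikov \cite{HN} have since proved that the limit exists for every $H\in(0,1)$, with a polynomial error bound. Their proof combines a Knothe--Rosenblatt coupling, positive definiteness estimates on the Lamperti scale, a decoupling of distant scales and Molchan's exponent. It does not address the tangent law or the tilted law.

\paragraph{The present proof.}
We prove both theorems of \cite{Moe}. The starting point is the four functions inequality on path space, Lemma~\ref{lem:lattice}. Four observations then replace the long parts of the earlier arguments.
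\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The function $T^{1-H}p(T)$ is nondecreasing, and the Cauchy--Schwarz inequality shows that it is bounded. The existence of the persistence constant thus needs only Lemma~\ref{lem:lattice} and Proposition~\ref{prop:scalar}. No decoupling estimate or limit process is involved.
\item If a wall could push the path far down at one scale, then $n$ dilated copies of it would do so at $n$ scales, at a cost only exponential in $n$. Gaussian concentration therefore gives a depth bound that is uniform in the wall (Lemma~\ref{lem:depth}).
\item Away from the origin, hard-wall laws are uniformly absolutely continuous with respect to the law of $B$ (Proposition~\ref{prop:tight}). Their limits inherit from $B$ the uniqueness and interiority of window maximisers and the absence of contact with the wall.
\item Moving a wall by $\varepsilon|t|^{2H}$ moves the conditioned path by at most $4\varepsilon|t|^{2H}$ (Lemma~\ref{lem:order}). Hence the tangent limit survives every absolutely continuous change of measure, and rerooting invariance follows from (3).
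\end{enumerate}
In particular, we do not need the estimates imported in \cite{Moe} from a companion manuscript, nor its kernel-ratio bounds, germ comparisons or finite-left-horizon entrance laws. Our method uses $H<1/2$ and does not recover the larger range or the error bound of \cite{HN}.

\paragraph{Relation to earlier arguments.}
The sign structure of the precision matrices of $B$, which underlies Lemma~\ref{lem:lattice}, is due to Eisenbaum and Kaspi \cite{Eis,EK}. We derive it by the usual Dirichlet form argument \cite{FOT}. Its application to these problems is M\"onch's. From \cite{Moe} we also take monotonicity in the wall, regression on one coordinate, conditioning on a grid maximiser, the monotonicity of $x\mapsto\PP(M_{T'}\le x)/\PP(M_T\le x)$, the exponential barrier, the dyadic block comparison, the removal of the tilt by association, and the identification of the constant through Molchan's functional. All of these are proved below.

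The ratio of four persistence probabilities in \eqref{eq:cross} is also central in \cite{HN}, where its logarithm is estimated and then telescoped. We need only its sign. Comparing persistence with the growth of the expected maximum goes back to \cite{Mol,AGP}, and changing a barrier by a Cameron--Martin shift to \cite{Mol,AD}. The passage to absolutely continuous measures in (4) is R\'enyi's mixing argument \cite{Ren}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:results} contains the two theorems. Section~\ref{sec:A} develops the comparison inequalities and proves Theorem~\ref{thm:A}. Section~\ref{sec:B} proves Theorem~\ref{thm:B}.

\section{Main results}\label{sec:results}

Spaces of continuous functions carry the topology of locally uniform convergence. We put $\X:=C(\RR)$ and $\RR_+:=[0,\infty)$, and regard $\PP$ as a law on $\X$.

\subsection{The tangent law}

For $a>0$ and $s\in\RR$, define
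\[
 (\Theta_{a,s}f)(t):=a^H\bigl(f(s+t/a)-f(s)\bigr).
\]
Each $\Theta_{a,s}$ preserves $\PP$. If $f$ has a unique maximiser $s$ on a compact interval $I$, put $\mathcal R_a^If:=\Theta_{a,s}f$. For finite $F\subset\RR$, the \emph{hard-wall law} on $F$ is
\[
 Q_F:=\PP(\,\cdot\mid B\le0\text{ on }F).
\]
We say that finite sets $F_n$ \emph{fill the line} if $\operatorname{dist}(t,F_n)\to0$ for every $t\in\RR$.

\begin{maintheorem}[{\cite[Theorem~A]{Moe}}]\label{thm:A}
There is a probability law $Q$ on $\X$ with the following properties, where $X\sim Q$.
\begin{enumerate}[label=\textup{(A.\arabic*)},leftmargin=*]
\item \emph{Tangent limit.} As $a\to\infty$, $\mathcal L(\mathcal R_a^{[0,1]}B)\Rightarrow Q$. For each $c>0$, the process $c^HX(\cdot/c)$ has law $Q$.
\item \emph{Hard-wall limit.} If $F_n$ fill the line, then $Q_{F_n}\Rightarrow Q$. This covers the grids $h\mathbb Z\cap[-L^-,L^+]\setminus\{0\}$ with $h\to0$ and $L^\pm\to\infty$ at arbitrary rates. Almost surely, $X(0)=0$ and $X(t)<0$ for all $t\ne0$.
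\item \emph{Rerooting-rescaling invariance.} Let $I$ be a nondegenerate compact interval with $0\notin I$. Almost surely the maximiser of $X$ on $I$ is unique and interior, and $\mathcal L(\mathcal R_a^IX)\Rightarrow Q$ as $a\to\infty$.
\end{enumerate}
\end{maintheorem}

\subsection{The tilted law and sharp persistence}

Let $\tau$ be the maximiser of $B$ on $[0,1]$. For $a>0$, set
\[
 Z_a:=\EE e^{-a^HM},\qquad
 \mathrm d\widehat\PP_a:=Z_a^{-1}e^{-a^HM}\,\mathrm d\PP,\qquad
 U_a:=a\tau,\qquad V_a:=a^HM.
\]
The two deficit arms, stopped at the ends of $[0,1]$, are
\[
 \overline L_a(s):=a^H\bigl(M-B_{(\tau-s/a)\vee0}\bigr),\qquad
 \overline R_a(s):=a^H\bigl(M-B_{(\tau+s/a)\wedge1}\bigr),\qquad s\ge0,
\]
and their exponential functional is
\[
 J_a:=\int_0^{U_a}e^{-\overline L_a(s)}\,\mathrm ds+\int_0^{a-U_a}e^{-\overline R_a(s)}\,\mathrm ds.
\]

\begin{maintheorem}[{\cite[Theorem~B]{Moe}}]\label{thm:B}
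As $a\to\infty$, the law of $(U_a,V_a,\overline L_a,\overline R_a)$ under $\widehat\PP_a$ converges weakly to a probability law $\mu_H$ on $\RR_+^2\times C(\RR_+)^2$. If $(U,V,\overline L,R)\sim\mu_H$, then almost surely $\overline L$ is constant on $[U,\infty)$ and
\[
 J_\infty:=\int_0^Ue^{-\overline L(s)}\,\mathrm ds+\int_0^\infty e^{-R(s)}\,\mathrm ds\in(0,\infty).
\]
Under $\widehat\PP_a$ one has $J_a\Rightarrow J_\infty$, and
\[
 \widehat\EE_a[J_a^{-1}]\longrightarrow D_H:=\EE_{\mu_H}[J_\infty^{-1}]\in(0,\infty).
\]
Finally,
\begin{equation}\label{eq:constant}
 \lim_{T\to\infty}T^{1-H}p(T)=\mathsf C_H=\frac{H\,\EE[M]}{\Gamma(1/H)D_H}.
\end{equation}
\end{maintheorem}

\begin{remark}
The proof gives more. The convergence in \eqref{eq:constant} is monotone, so $p(T)\le\mathsf C_HT^{H-1}$ for every $T>0$. The law of $B$ given $M_T\le x$ converges as $T\to\infty$ for each $x>0$, and $\mu_H$ is obtained by mixing these limits over a Gamma distributed level $x$ of shape $1/H$.
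\end{remark}

\section{The tangent law at the maximum: proof of Theorem~\ref{thm:A}}\label{sec:A}

We first prove the lattice inequality and derive three comparison principles for walls. They give tightness of the hard-wall laws, and monotonicity then identifies the limit. The two statements about maximisers are proved together at the end.

\subsection{Preliminary results}

Since $t\mapsto t^{2H}$ is increasing and strictly subadditive,
\begin{equation}\label{eq:K}
\begin{gathered}
 0<K(s,t)\le(|s|\wedge|t|)^{2H}\quad(s,t\ne0),\qquad
 K(s,t)\ge\tfrac12s^{2H}\quad(0\le s\le t),\\
 |K(s,v)-K(t,v)|\le|s-t|^{2H}.
\end{gathered}
\end{equation}
We use the Cameron--Martin formula for finite sums: if
\begin{equation}\label{eq:CM}
 h=\sum_ic_iK(\cdot,v_i),\qquad \ell=\sum_ic_iB_{v_i},
\end{equation}
then the law of $B+h$ has density $e^\ell/\EE e^\ell$ with respect to $\PP$.

We also use the four functions theorem of Ahlswede and Daykin \cite{AhD} in the form of \cite[Theorem~2.1]{KR}: if $g_1,\dots,g_4\ge0$ are Borel functions on $\RR^d$ with $g_1(z)g_2(z')\le g_3(z\vee z')g_4(z\wedge z')$ for all $z,z'$, then $\int g_1\int g_2\le\int g_3\int g_4$. Order, maxima and minima of vectors and paths are always pointwise.

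\begin{lemma}[Lattice inequality]\label{lem:lattice}
Let $A_1,\dots,A_4\subset\X$ be Borel sets such that $f\vee g\in A_3$ and $f\wedge g\in A_4$ whenever $f\in A_1$ and $g\in A_2$. Then, for real $x\ge y$,
\[
 \PP(x+B\in A_1)\,\PP(y+B\in A_2)\le\PP(x+B\in A_3)\,\PP(y+B\in A_4).
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of sums of a constant and a compactly supported Lipschitz function. It is closed under $\vee$ and $\wedge$. For $f\in\mathcal V$ put
\[
 \mathcal E(f):=\kappa\iint\frac{(f(s)-f(t))^2}{|s-t|^{2+2H}}\,\mathrm ds\,\mathrm dt,
\]
with $\kappa>0$ to be chosen. This is finite because $H<1/2$. Comparing the integrands gives
\begin{equation}\label{eq:submodular}
 \mathcal E(f\vee g)+\mathcal E(f\wedge g)\le\mathcal E(f)+\mathcal E(g).
\end{equation}

Fix a finite set $D\ni0$ and $m\in\RR^D$ with $\sum m_s=0$, and write $\widehat m(\xi)=\sum m_se^{-is\xi}$. For compactly supported $f\in\mathcal V$, the spectral representation of $B$ and Plancherel's theorem give
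\[
 \operatorname{Var}\Bigl(\sum m_sB_s\Bigr)=c\int\frac{|\widehat m|^2}{|\xi|^{1+2H}},\qquad
 \mathcal E(f)=\kappa c'\int|\xi|^{1+2H}|\widehat f|^2,\qquad
 \sum m_sf(s)=\frac1{2\pi}\int\widehat f\,\overline{\widehat m},
\]
where $c,c'>0$ depend only on $H$. The functions $|\xi|^{1/2+H}\widehat f$ are dense among the $u\in L^2$ with $u(-\xi)=\overline{u(\xi)}$. Indeed, if $u$ is orthogonal to all of them, the tempered distribution $|\xi|^{1/2+H}u$ has zero Fourier transform. Completing the square therefore shows that, for a suitable $\kappa=\kappa(H)$,
\begin{equation}\label{eq:dual}
 \operatorname{Var}\Bigl(\sum m_sB_s\Bigr)=\sup_{f\in\mathcal V}\Bigl\{2\sum m_sf(s)-\mathcal E(f)\Bigr\}.
\end{equation}

For $z\in\RR^D$ let $q(z):=\inf\{\mathcal E(f):f\in\mathcal V,\ f|_D=z\}$. This is a quadratic form, unchanged by adding a constant to $z$. By \eqref{eq:dual}, its matrix on $\{z_0=0\}$ is the inverse of the covariance matrix of $(B_s)_{s\in D\setminus\{0\}}$. Hence $(x+B_s)_{s\in D\setminus\{0\}}$ has density $c_De^{-q(z)/2}$, where $z_0=x$ and $c_D$ does not depend on $x$. By \eqref{eq:submodular}, $q(z\vee z')+q(z\wedge z')\le q(z)+q(z')$.

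By inner regularity we may assume that $A_1$ and $A_2$ are compact. We may then replace $A_3$ and $A_4$ by the compact sets of all $f\vee g$ and all $f\wedge g$, respectively, with $f\in A_1$ and $g\in A_2$. The four functions theorem, applied to densities times indicators, gives the assertion with each $A_i$ replaced by the cylinder $\{f:f|_D\in A_i|_D\}$. By compactness these cylinders decrease to $A_i$ as $D$ increases to $\mathbb Q$.
\end{proof}

\begin{lemma}\label{lem:max}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $G\subset\RR\setminus\{0\}$ is compact and nonempty, then $\max_GB$ has a bounded density, and $\PP(\max_GB\le-k)>0$ for every $k$.
\item On a nondegenerate compact interval, the maximiser of $B$ is almost surely unique and interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=B_1K(\cdot,1)+B'$, where $B'$ is independent of $B_1$, and condition on $B'$. Then $\max_GB$ increases with $B_1$ at rate at least $\min_GK(\cdot,1)>0$. This proves (i).

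For (ii) it suffices to consider $[0,1]$, on which $K(\cdot,1)$ is strictly increasing. For rationals $0<r<r'<1$, the difference $\max_{[r',1]}B-\max_{[0,r]}B$ is strictly increasing in $B_1$, so it is almost surely nonzero. This gives uniqueness.

By scaling, $M_\infty:=\sup_{t\ge0}B_t$ lies in $\{0,\infty\}$ almost surely, and $\PP(M=0)=\PP(M_\infty=0)$. On $\{M_\infty=0,\ B_1>-k\}$, the supremum of $B+kK(\cdot,1)$ over $\RR_+$ lies in $(0,k]$. By the Cameron--Martin formula this event is null for every $k>0$. Thus $M>0$ almost surely, which excludes the left endpoint. Time reversal excludes the right one.
\end{proof}

For $F\subset\RR$ and a real function $w$, put
\[
 P_F^w:=\PP(\,\cdot\mid B\le w\text{ on }F)
\]
whenever the condition has positive probability. By Lemma~\ref{lem:max}(i) this is so if $F$ is finite and $w(0)\ge0$. We write $Q_F=P_F^0$ for infinite $F$ as well. For laws on $\X$, the relation $\mu\preceq\nu$ means that $\mu(\Phi)\le\nu(\Phi)$ for all bounded increasing Borel $\Phi$, and $\mu+\varphi$ denotes the translate of $\mu$ by a function $\varphi$.

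\begin{lemma}[Wall comparisons]\label{lem:order}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The law $P_F^w$ is associated: any two bounded increasing functions have nonnegative covariance. If $F\supset F'$ and $w\le w'$ on $F'$, then $P_F^w\preceq P_{F'}^{w'}\preceq\PP$.
\item Let $G\subset\RR\setminus\{0\}$ be compact and nonempty, and let $E\subset\{f:\min_Gf\ge-k\}$ be an event determined by $f|_G$. Then
\[
 P_F^w(E)\le\frac{\PP(E)}{\PP(\max_GB\le-k)}.
\]
\item If $F$ is finite and $|w(t)|\le\varepsilon|t|^{2H}$ on $F$, then
\[
 Q_F-4\varepsilon|\cdot|^{2H}\preceq P_F^w\preceq Q_F+4\varepsilon|\cdot|^{2H}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A=\{f\le w\text{ on }F\}$ is decreasing and closed under $\vee$. We use Lemma~\ref{lem:lattice} with $x=y=0$.

(i) For increasing events $E,E'$, take $(A_1,\dots,A_4)=(E\cap A,\,E'\cap A,\,E\cap E'\cap A,\,A)$. This gives association for indicators, and integration over level sets gives it for functions. The law $P_F^w$ is $P_{F'}^{w'}$ conditioned on a decreasing event, so association implies the order. Taking $F'=\varnothing$ gives the comparison with $\PP$.

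(ii) Take $(A_1,\dots,A_4)=(E\cap A,\,\{\max_Gf\le-k\},\,E,\,A)$. The hypothesis holds because $f\vee g=f$ on $G$ for $f\in A_1$ and $g\in A_2$.

(iii) Choose $v$ with $F\subset[-v,v]$ and put $\varphi=2\varepsilon\bigl(K(\cdot,v)+K(\cdot,-v)\bigr)$. By \eqref{eq:K}, $\varphi\ge|w|$ on $F$ and $\varphi\le4\varepsilon|\cdot|^{2H}$ everywhere. Let $u$ be either $0$ or $w$. By the Cameron--Martin formula, $P_F^{u-\varphi}+\varphi$ is $P_F^u$ reweighted by the increasing function $e^{2\varepsilon(f(v)+f(-v))}$. Association, after truncating this weight, gives $P_F^{u-\varphi}\succeq P_F^u-\varphi$. Together with (i),
\[
 P_F^w\succeq P_F^{-\varphi}\succeq Q_F-\varphi,\qquad
 Q_F\succeq P_F^{w-\varphi}\succeq P_F^w-\varphi.\qedhere
\]
\end{proof}

\subsection{Path-space tightness and absolute continuity}

\begin{lemma}[Uniform depth bound]\label{lem:depth}
There are $c,C>0$, depending only on $H$, such that for all finite $F$ and all $r,y>0$,
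\[
 Q_F\Bigl(\min_{|t|\le r}f(t)<-r^Hy\Bigr)\le Ce^{-cy^2}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Put
\[
 \xi_j:=-2^{-jH}\min_{|t|\le2^j}B_t,\qquad m:=\EE\xi_0,\qquad \sigma^2:=\sum_{j\in\mathbb Z}2^{-H|j|}.
\]
The sum $\Sigma_n:=\xi_1+\dots+\xi_n$ has mean $nm$. It is the supremum, over $|t_j|\le2^j$, of the centred Gaussian variables $-\sum_j2^{-jH}B_{t_j}$. By \eqref{eq:K}, their variances are at most $\sum_{i,j=1}^n2^{-H|i-j|}\le n\sigma^2$. The Borell--TIS inequality \cite[Theorem~2.1.1]{AT} states that the supremum of a bounded centred Gaussian process with variances at most $v$ exceeds its mean by $u>0$ with probability at most $e^{-u^2/(2v)}$. Thus
\[
 \PP\bigl(\Sigma_n>n(m+y)\bigr)\le e^{-ny^2/(2\sigma^2)}.
\]

Choose $k\in\mathbb N$ with $F\setminus\{0\}\subset\{2^{-k}\le|t|\le2^k\}$ and let $G_n:=\{2^{-k}\le|t|\le2^{n+k}\}$. Association and scaling give
\[
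 \PP(B\le0\text{ on }G_n)\ge p_*^{\,n+2k},\qquad p_*:=\PP(B_t\le0\text{ for }1\le|t|\le2)>0.
\]
For $1\le j\le n$ the set $G_n$ contains $2^jF\setminus\{0\}$, and the event $\{\xi_j>m+y\}$ is decreasing. Hence
\[
 Q_{G_n}(\xi_j>m+y)\ge Q_{2^jF}(\xi_j>m+y)=Q_F(\xi_0>m+y).
\]
By association under $Q_{G_n}$,
\[
 Q_F(\xi_0>m+y)^n\le Q_{G_n}\bigl(\Sigma_n>n(m+y)\bigr)\le p_*^{-n-2k}e^{-ny^2/(2\sigma^2)}.
\]
Take $n$th roots and let $n\to\infty$. The dependence on $k$ disappears, leaving $Q_F(\xi_0>m+y)\le p_*^{-1}e^{-y^2/(2\sigma^2)}$.
\end{proof}

Let $\W$ be the weak closure of the set of laws $P_F^w$ with $F$ finite and $w\ge-|\cdot|^{2H}$.

\begin{proposition}\label{prop:tight}
The family $\W$ is tight. If $\mu\in\W$ and $G\subset\RR\setminus\{0\}$ is compact, then the law of $f|_G$ under $\mu$ is absolutely continuous with respect to the law of $B|_G$.
\end{proposition}

\begin{proof}
First let $\mu=P_F^w$ be one of the generating laws. Lemma~\ref{lem:order}(i) and (iii) give $Q_F-4|\cdot|^{2H}\preceq\mu\preceq\PP$. By Lemma~\ref{lem:depth}, applied to $Q_F$ and to the symmetric law $Q_\varnothing=\PP$,
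\begin{equation}\label{eq:sup}
 \mu\Bigl(\max_{|t|\le r}|f(t)|>r^Hy+4r^{2H}\Bigr)\le2Ce^{-cy^2}.
\end{equation}
In particular $\mu(\min_Gf<-k)\le\eta_G(k)$, where $\eta_G$ does not depend on $\mu$ and $\eta_G(k)\to0$ as $k\to\infty$. By Lemma~\ref{lem:order}(ii), every Borel set $E\subset C(G)$ satisfies
\begin{equation}\label{eq:ac}
 \mu(f|_G\in E)\le\eta_G(k)+\frac{\PP(B|_G\in E)}{\PP(\max_GB\le-k)}.
\end{equation}

Take $G=\{\delta\le|t|\le r\}$, and let $E$ be the event that the path varies by more than $\varepsilon$ between two points of $G$ at distance at most $\gamma$. Letting $\gamma\to0$ and then $k\to\infty$ shows that its probability tends to zero uniformly in $\mu$. By \eqref{eq:sup}, $\max_{|t|\le2\delta}|f(t)|\to0$ in probability as $\delta\to0$, again uniformly. Since $f(0)=0$, the Arzel\`a--Ascoli criterion gives tightness, which passes to the closure.

Inequality \eqref{eq:ac} passes to weak limits for open $E$, and then holds for Borel $E$ by outer regularity. Letting $k\to\infty$ proves absolute continuity.
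\end{proof}

\subsection{Hard-wall convergence}

Let $\mathcal T$ be the class of bounded increasing Lipschitz functions of finitely many coordinates. It determines laws on $\X$, because its members approximate the indicators of upper orthants.

\begin{proposition}\label{prop:wall}
There is a law $Q\in\W$ such that $P_{F_n}^{w_n}\Rightarrow Q$ whenever $F_n$ fill the line and $|w_n|\le\varepsilon_n|\cdot|^{2H}$ with $\varepsilon_n\to0$.
\end{proposition}

\begin{proof}
Fix $\Phi\in\mathcal T$. Given a finite $F\subset\RR\setminus\{0\}$, form $F_n'\subset F_n$ by choosing a nearest point of $F_n$ for each point of $F$. Since $B$ is continuous and almost surely nonzero on $F$, the indicator of $\{B\le0\text{ on }F_n'\}$ converges almost surely to that of $\{B\le0\text{ on }F\}$. By Lemma~\ref{lem:order}(i),
\[
 Q_{F_n}(\Phi)\le Q_{F_n'}(\Phi)\longrightarrow Q_F(\Phi).
\]
A constraint at zero is void, so $Q_{F_n}(\Phi)\to\inf_FQ_F(\Phi)$, the infimum being over all finite sets. By Lemma~\ref{lem:order}(iii), $P_{F_n}^{w_n}(\Phi)=Q_{F_n}(\Phi)+O(\varepsilon_n)$ has the same limit. The sequence is tight by Proposition~\ref{prop:tight}, and all subsequential limits of all such sequences agree on $\mathcal T$.
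\end{proof}

\subsection{Magnification at a maximiser and rerooting}

\begin{proposition}\label{prop:mixing}
Let $I$ be a nondegenerate compact interval. For every $W\in L^1(\PP)$ and every bounded continuous $\Phi$ on $\X$,
\[
 \EE\bigl[W\,\Phi(\mathcal R_a^IB)\bigr]\longrightarrow\EE[W]\,Q(\Phi),\qquad a\to\infty.
\]
\end{proposition}

\begin{proof}
The exponentials $e^\ell$, with $\ell$ as in \eqref{eq:CM}, span a dense subspace of $L^1(\PP)$, by uniqueness of Laplace transforms. Since $\Phi$ is bounded, it is enough to treat $W=e^\ell/\EE e^\ell$. We must therefore show that $\mathcal L(\mathcal R_{a_n}^IY)\Rightarrow Q$ for $Y=B+h$ and any sequence $a_n\to\infty$.

The law of $Y$ is equivalent to $\PP$, so its maximiser $S$ on $I$ is unique and interior. On a finite grid in $I$ the maximiser of $Y$ is almost surely unique, and it tends to $S$ as the grid becomes dense. As $Y$ is continuous, we can choose deterministic finite grids $D_n\subset I$ so fine that $a_n\max_{t\in I}\operatorname{dist}(t,D_n)\to0$ and their maximisers $S_n$ satisfy
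\begin{equation}\label{eq:grid}
 S_n\to S,\qquad \Theta_{a_n,S_n}Y-\Theta_{a_n,S}Y\to0\quad\text{in probability}.
\end{equation}

For $s\in D_n$ put $F_{n,s}:=a_n(D_n-s)$ and $w_{n,s}:=-\Theta_{a_n,s}h$. By \eqref{eq:K},
\[
 |w_{n,s}(t)|\le a_n^{-H}\Bigl(\sum_i|c_i|\Bigr)|t|^{2H}.
\]
Up to a null set, $\{S_n=s\}=\{\Theta_{a_n,s}B\le w_{n,s}\text{ on }F_{n,s}\}$. Since $\Theta_{a_n,s}B$ has law $\PP$,
\begin{equation}\label{eq:mixture}
 \mathcal L(\Theta_{a_n,S_n}Y\mid S_n=s)=P_{F_{n,s}}^{w_{n,s}}-w_{n,s}.
\end{equation}
Fix $\delta>0$. If $s_n\in D_n$ stay at distance at least $\delta$ from $\partial I$, then $F_{n,s_n}$ fill the line, and the laws \eqref{eq:mixture} converge to $Q$ by Proposition~\ref{prop:wall}. This holds for every such sequence, so the convergence is uniform over these $s$. Averaging over $s$ gives
\[
 \limsup_n\bigl|\EE\Phi(\Theta_{a_n,S_n}Y)-Q(\Phi)\bigr|
 \le2\|\Phi\|_\infty\,\PP\bigl(\operatorname{dist}(S,\partial I)\le\delta\bigr).
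\]
Let $\delta\to0$ and use \eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Q$ be the law from Proposition~\ref{prop:wall}.

(A.1) The convergence is Proposition~\ref{prop:mixing} with $W=1$. The continuous map $f\mapsto c^Hf(\cdot/c)$ sends $Q_{F_n}$ to $Q_{cF_n}$. If $F_n$ fill the line then so do $cF_n$, and hence this map preserves $Q$.

(A.2) The convergence is Proposition~\ref{prop:wall} with $w_n=0$. Taking $F_n\uparrow\mathbb Q$ shows that $X(0)=0$ and $X\le0$ almost surely. For compact $G\subset\RR\setminus\{0\}$, Proposition~\ref{prop:tight} and Lemma~\ref{lem:max}(i) give $\max_GX\ne0$ almost surely. Countably many such sets cover $\RR\setminus\{0\}$.

(A.3) Choose a compact interval $G\not\ni0$ containing $I$ in its interior. By Proposition~\ref{prop:tight}, the law of $X|_G$ has a density $W$ with respect to that of $B|_G$. Uniqueness and interiority thus follow from Lemma~\ref{lem:max}(ii). Let $\Phi$ be bounded and continuous and depend only on a compact set of times. For large $a$, the value $\Phi(\mathcal R_a^If)$ is determined by $f|_G$, so
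\[
 \EE\Phi(\mathcal R_a^IX)=\EE\bigl[W(B|_G)\,\Phi(\mathcal R_a^IB)\bigr]\longrightarrow Q(\Phi)
\]
by Proposition~\ref{prop:mixing}. Such test functions determine weak convergence on $\X$.
\end{proof}

\section{Sharp persistence and the tilted law: proof of Theorem~\ref{thm:B}}\label{sec:B}

We begin with the existence of the persistence constant. Next we let the horizon tend to infinity under a fixed barrier. The tilted law is a mixture over barriers, and the persistence asymptotics determine the limit of the mixing measure. Molchan's functional then yields the formula for the constant.

\subsection{The scalar asymptotics}

For $x>0$, self-similarity gives
\begin{equation}\label{eq:scale}
 p(T,x):=\PP(M_T\le x)=p(Tx^{-1/H}).
\end{equation}
These probabilities are positive, since a centred Gaussian law on $C([0,T])$ charges every ball about zero.

\begin{proposition}\label{prop:scalar}
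The function $T^{1-H}p(T)$ is nondecreasing and bounded. It therefore has a limit $\mathsf C_H\in(0,\infty)$.
\end{proposition}

\begin{proof}
For $T>1$, stationarity of increments and self-similarity give
\[
 \Delta(T):=\EE\Bigl[M_T-\max_{[1,T]}B\Bigr]=\bigl(T^H-(T-1)^H\bigr)\EE[M]\sim H\,\EE[M]\,T^{H-1}.
\]
Let $\zeta:=\max_{[0,1]}|B|$. The difference inside the expectation is nonnegative. If it is positive, then $M_T=M_1\le\zeta$ and the difference is at most $M_1-B_1\le2\zeta$. Since also $M_T\ge0$,
\begin{equation}\label{eq:Delta}
 \PP\Bigl(\max_{[1,T]}B\le-1\Bigr)\le\Delta(T)\le2\,\EE[\zeta;\,M_T\le\zeta].
\end{equation}

\emph{Monotonicity.} Let $T<T'$ and $\lambda>1$. Apply Lemma~\ref{lem:lattice} with $x=-\lambda^{-H}$, $y=-1$ and
\[
 A_1=A_4=\{f\le0\text{ on }[0,T']\},\qquad A_2=A_3=\{f\le0\text{ on }[0,T]\}.
\]
By \eqref{eq:scale}, the result is
\begin{equation}\label{eq:cross}
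 \frac{p(\lambda T')}{p(T')}\le\frac{p(\lambda T)}{p(T)}.
\end{equation}
Suppose that monotonicity fails, so that $p(\lambda T_0)/p(T_0)=\lambda^{-\theta}$ for some $T_0>0$, $\lambda>1$ and $\theta>1-H$. By \eqref{eq:cross}, $p(\lambda^nT_0)\le\lambda^{-n\theta}$ for all $n$, and hence $p(T)=O(T^{-\theta})$. As $\zeta$ has Gaussian tails, \eqref{eq:Delta} and \eqref{eq:scale} give
\[
 \Delta(T)\le2(\log T)\,p(T,\log T)+2\,\EE[\zeta;\,\zeta>\log T]=o(T^{H-1}).
\]
This contradicts $\EE[M]>0$.

\emph{Boundedness.} Let $A=\{f\le1\text{ on }[0,T]\}$ and $h=4K(\cdot,1)$. By \eqref{eq:K}, $h\le4$ everywhere and $h\ge2$ on $[1,\infty)$. The Cauchy--Schwarz inequality, the Cameron--Martin formula and \eqref{eq:Delta} yield
\begin{align*}
 p(T)^2&\le\EE[e^{4B_1};A]\;\EE[e^{-4B_1};A]
 =e^{16}\,\PP(B+h\in A)\,\PP(B-h\in A)\\
 &\le e^{16}\,\Delta(T)\,p(T,5).
\end{align*}
By \eqref{eq:scale} and monotonicity, $p(T,5)\le5^{1/H-1}p(T)$. Thus $p(T)\le e^{16}5^{1/H-1}\Delta(T)=O(T^{H-1})$.
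\end{proof}

\subsection{The path under a fixed barrier}

For $x>0$ put $\nu_{T,x}:=\PP(\,\cdot\mid M_T\le x)=P_{[0,T]}^x$. This is the total variation limit of $P_F^x$ along finite sets increasing to a dense subset of $[0,T]$, so it belongs to $\W$. By Lemma~\ref{lem:order}(i), $\nu_{T,x}(\Phi)$ is nonincreasing in $T$ for each $\Phi\in\mathcal T$. Since $\W$ is tight,
\begin{equation}\label{eq:nu}
 \nu_{T,x}\Longrightarrow\nu_x\in\W,\qquad T\to\infty.
\end{equation}

If $T\in(0,\infty]$ and $f$ has a unique maximiser $u$ on $[0,T]\cap\RR$, define
\begin{align*}
 \mathcal M_T(f)&:=\bigl(u,\ f(u),\ f(u)-f((u-\cdot)\vee0),\ f(u)-f((u+\cdot)\wedge T)\bigr),\\
 \mathcal J_T(f)&:=\int_0^Te^{f(t)-f(u)}\,\mathrm dt.
\end{align*}

\begin{proposition}\label{prop:barrier}
Fix $x>0$. Almost surely under $\nu_x$, the path has a unique maximiser on $\RR_+$ and $0<\mathcal J_\infty<\infty$. The law of $(\mathcal M_T,\mathcal J_T)$ under $\nu_{T,x}$ converges to that of $(\mathcal M_\infty,\mathcal J_\infty)$ under $\nu_x$.
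\end{proposition}

\begin{proof}
Let $[r,2r]\subset(0,T]$ and $y>0$. Since $\nu_{T,x}\preceq P_{[r,2r]}^x$, scaling and Lemma~\ref{lem:max}(i) give
\[
 \nu_{T,x}\Bigl(\max_{[r,2r]}f>-y\Bigr)
 \le\frac{\PP(-y<r^H\max_{[1,2]}B\le x)}{\PP(\max_{[1,2]}B\le0)}
 \le C(x+y)r^{-H}.
\]
Put $\rho_T(f):=\sup\{t\in[0,T]:f(t)>-t^{H/2}\}$, with $\sup\varnothing=0$. For $b\ge1$, take $y=(2r)^{H/2}$ and sum over those $r\in\{T/2,T/4,\dots\}$ with $2r\ge b$. The corresponding blocks cover $[b,T]$, so
\[
 \sup_T\nu_{T,x}(\rho_T>b)\le C'(1+x)\,b^{-H/2}.
\]

Thus the pairs $(f,\rho_T(f))$ are tight. By \eqref{eq:nu} and Skorokhod's representation theorem, every sequence of horizons tending to infinity has a subsequence $T_n$ along which we can realise $f_n\sim\nu_{T_n,x}$ and $f\sim\nu_x$ with
\[
 f_n\to f\ \text{in }\X,\qquad \rho_{T_n}(f_n)\to\rho<\infty\qquad\text{almost surely}.
\]
For large $n$ we have $f_n(t)\le-t^{H/2}$ on $[\rho+1,T_n]$, and $f$ obeys the same bound on $[\rho+1,\infty)$. All these paths vanish at zero, so their maximisers lie in $[0,\rho+1]$.

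By Proposition~\ref{prop:tight} and Lemma~\ref{lem:max}, almost surely the maximum of $f$ on each interval $[1/k,k]$, $k=2,3,\dots$, is attained only once and differs from $f(0)=0$. Hence $f$ has a unique maximiser on $\RR_+$, and the maximisers of $f_n$ on $[0,T_n]$ converge to it. It follows that $\mathcal M_{T_n}(f_n)\to\mathcal M_\infty(f)$. The bound $e^{f_n(t)}\le e^{-t^{H/2}}$ beyond $\rho+1$ gives $\mathcal J_{T_n}(f_n)\to\mathcal J_\infty(f)\in(0,\infty)$ by dominated convergence.
\end{proof}

\subsection{The exponential functional and the tilted limit}

Under $\widehat\PP_a$, the rescaled path $f=a^HB_{\cdot/a}$ has law $Z_a^{-1}e^{-M_a}\,\mathrm d\PP$, and
\begin{equation}\label{eq:marks}
 (U_a,V_a,\overline L_a,\overline R_a)=\mathcal M_a(f),\qquad J_a=\mathcal J_a(f).
\end{equation}
Part (ii) of the next lemma is Molchan's limit \cite[Statement~1]{Mol}. We include its short proof.

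\begin{lemma}\label{lem:J}
\textup{(i)} $\sup_{a\ge2}\widehat\EE_a[J_a^{-2}]<\infty$.\quad
\textup{(ii)} $a^{1-H}Z_a\,\widehat\EE_a[J_a^{-1}]\to H\,\EE[M]$ as $a\to\infty$.
\end{lemma}

\begin{proof}
(i) The function $\chi(f):=\exp(-2\min_{|t|\le1}f(t))$ is decreasing. By Lemma~\ref{lem:depth}, $Q_F(\chi)\le C_0$ for all finite $F$, with $C_0$ depending only on $H$.

Let $S$ be the maximiser of $B$ on a finite grid $D\subset[0,a]$ containing $0$. Given $S=s$, the path $g=\Theta_{1,s}B$ has law $Q_{D-s}$, as in \eqref{eq:mixture}, and $e^{-B_S}=e^{g(-s)}\le1$ is an increasing function of $g$. Association, after truncating $\chi$, and summation over $s$ give
\[
 \EE\bigl[e^{-B_S}\chi(\Theta_{1,S}B)\bigr]\le C_0\,\EE e^{-B_S}.
\]
Let the grid become dense. By Fatou's lemma and bounded convergence,
\[
 \EE\bigl[e^{-M_a}\chi(\mathcal R_1^{[0,a]}B)\bigr]\le C_0Z_a.
\]
For $a\ge2$, one of the two unit intervals adjacent to the maximiser lies in $[0,a]$. Hence $\mathcal J_a(B)^{-2}\le\chi(\mathcal R_1^{[0,a]}B)$, and (i) follows.

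(ii) Put $N_a:=\int_0^ae^{B_t}\,\mathrm dt$. By \eqref{eq:marks} and time reversal,
\[
 \psi(a):=Z_a\,\widehat\EE_a[J_a^{-1}]=\EE[N_a^{-1}]=\EE[e^{B_a}N_a^{-1}].
\]
The middle expression shows that $\psi$ is nonincreasing. The last shows that $\int_1^a\psi=\EE\log N_a-\EE\log N_1$. By scaling and dominated convergence,
\[
 a^{-H}\EE\log N_a=a^{-H}\log a+\EE\Bigl[a^{-H}\log\int_0^1e^{a^HB_t}\,\mathrm dt\Bigr]\longrightarrow\EE[M].
\]
The monotone density theorem \cite[Theorem~1.7.2]{BGT} states that a monotone $\psi$ with $\int_1^a\psi\sim ca^H$, $c>0$, satisfies $\psi(a)\sim cHa^{H-1}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $e^{-M_a}=\int_0^\infty e^{-x}\mathbf 1_{\{M_a\le x\}}\,\mathrm dx$, the tilted law of the rescaled path is
\[
 \int_0^\infty\nu_{a,x}\,\beta_a(x)\,\mathrm dx,\qquad \beta_a(x):=Z_a^{-1}e^{-x}p(a,x).
\]
By \eqref{eq:scale} and Proposition~\ref{prop:scalar}, $a^{1-H}p(a,x)$ increases to $\mathsf C_Hx^{1/H-1}$. Monotone convergence gives
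\begin{equation}\label{eq:Z}
 a^{1-H}Z_a\longrightarrow\mathsf C_H\,\Gamma(1/H).
\end{equation}
Hence $\beta_a(x)\to\beta(x):=e^{-x}x^{1/H-1}/\Gamma(1/H)$ pointwise, and in $L^1$ by Scheff\'e's lemma.

By \eqref{eq:marks}, Proposition~\ref{prop:barrier} and dominated convergence, the joint law of $(U_a,V_a,\overline L_a,\overline R_a)$ and $J_a$ under $\widehat\PP_a$ converges to the law of $(\mathcal M_\infty,\mathcal J_\infty)$ under $\int_0^\infty\nu_x\,\beta(x)\,\mathrm dx$. Let $\mu_H$ be the law of $\mathcal M_\infty$ under this mixture. By construction $U$ is finite, $\overline L$ is constant on $[U,\infty)$, and $J_\infty=\mathcal J_\infty\in(0,\infty)$.

Lemma~\ref{lem:J}(i) makes the variables $J_a^{-1}$, $a\ge2$, uniformly integrable. Therefore $\widehat\EE_a[J_a^{-1}]\to D_H=\EE_{\mu_H}[J_\infty^{-1}]\in(0,\infty)$. Inserting this and \eqref{eq:Z} into Lemma~\ref{lem:J}(ii) gives $\mathsf C_H\,\Gamma(1/H)\,D_H=H\,\EE[M]$, which is \eqref{eq:constant}.
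\end{proof}

\end{document}
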